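\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\Uu}{\mathscr{U}}
\newcommand{\Mm}{\mathscr{M}}
\newcommand{\Rr}{\mathscr{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\into}{\hookrightarrow}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title[A short proof of U0]
{A short proof of the Tadi\'c conjecture U0 for $\GL_m(D)$}
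\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a central division algebra of finite dimension over a
non-Archimedean local field. We give a short proof of S\'echerre's
theorem that parabolic induction to $\GL_m(D)$ sends unitary
irreducible representations to irreducible ones. We show directly that
$\pi\times\pi$ is irreducible whenever $\pi$ is unitary and
irreducible. The proof does not use types, Bernstein's theorem for the
split group, or the classification of the unitary dual.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a non-Archimedean local field, of any characteristic, and
let $D$ be a central division $F$-algebra of finite dimension. Among
the statements to which Tadi\'c \cite{Ta90} reduced the description of
the unitary dual of $\GL_m(D)$, the one called U0 says that parabolic
induction preserves the irreducibility of unitary representations. For
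$D=F$ this is a theorem of Bernstein \cite{Be}. S\'echerre \cite{Se}
proved it for every $D$ in characteristic zero, reducing it to
Bernstein's theorem by means of simple types, their Hecke algebras and
the Barbasch--Moy theorem. Positive characteristic was treated in
\cite{BHLS}. The simplest proof known to us is that of Lapid and
M\'inguez \cite{LM16}. They establish combinatorial irreducibility
criteria for the product of a Speh representation with an arbitrary
irreducible representation, and use them to carry out Tadi\'c's
classification programme. In this paper we give a shorter proof, which
needs neither these criteria nor the classification.

An irreducible representation $\pi$ is \emph{square-irreducible} if
$\pi\times\pi$ is irreducible. This property can fail \cite{Le}. Our
argument rests on the remark that it \emph{passes to factors}: if
$\pi\times\tau$ is square-irreducible, then so is $\pi$. Hence we need
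not identify a given unitary representation $\pi$. It is enough to
multiply it by some $\tau$ so as to obtain a representation which is
already known to be square-irreducible.

There are three steps. In Section \ref{SecSquare} we show that the
product of two unitary irreducible representations is irreducible as
soon as one of them is square-irreducible. In Section \ref{SecSpeh} we
show that Speh representations and their complementary series are
unitary and square-irreducible. In Section \ref{SecProof} a one-line
identity between multisegments provides the factor $\tau$, and U0
follows. All three steps are proved in full. The results we quote,
which are listed in Section \ref{SecPrelim}, are the Langlands
classification in terms of segments and general facts on Jacquet
modules, complementary series and intertwining operators. Our argument
makes no use of the Zelevinsky involution, the M\oe glin--Waldspurger
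algorithm, or the primality of Speh representations.

Much of the material comes from earlier work. The first step is an
argument of Kang, Kashiwara, Kim and Oh \cite{KKKO}, which was carried
over to $p$-adic groups in \cite[\S2]{LM18}. The case where both
factors are square-irreducible is older
\cite[Proposition 2.13]{Ba08}. The results of the second step are
known. The induction which gives unitarity is due to Tadi\'c
\cite{Ta86}, and the two irreducibility statements it requires were
proved locally by Badulescu \cite{Ba14}, using the
M\oe glin--Waldspurger algorithm. We obtain them instead from a small
Jacquet module computation, in the spirit of the treatment of
Kirillov--Reshetikhin modules in \cite{Na}, and from a socle argument
of the kind used in \cite{LM16}. Multiplying an unknown unitary
representation by known ones, so as to complete its Langlands
parameter, is also Tadi\'c's idea \cite{Ta86}. He then identifies the
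representation by unique factorization in the Grothendieck ring. What
we have not seen elsewhere is the use of the remark above in place of
this identification.

\section{Notations and preliminaries}\label{SecPrelim}

This section collects the standard results that we use. None of them
depends on U0.

\subsection{}

Put $G_n=\GL_n(D)$, with $G_0$ trivial, and let $\nu$ be the
normalized absolute value of the reduced norm. Representations are
smooth, complex and of finite length. We write $\Irr$ for the set of
classes of irreducible representations of all the $G_n$, and $\Irr^u$
for the subset of unitary (that is, unitarizable) ones.

Normalized induction from block upper triangular parabolic subgroups is
denoted by $\times$. It is exact, and it makes the sum $\Rr$ of the
Grothendieck groups of the $G_n$ into a commutative ring
\cite[\S1.1]{LM16}. We write $x\leq y$ in $\Rr$, or in
$\Rr\otimes\Rr$, when $y-x$ is a sum of irreducible representations.
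The irreducibility of a product does not depend on the order of its
factors, and it implies the irreducibility of every partial product.

The complex conjugate of the contragredient of $\pi$ is denoted by
$\pi^+$. The functor $\pi\mapsto\pi^+$ is exact and contravariant, and
$(\pi\times\sigma)^+\simeq\pi^+\times\sigma^+$. We call $\pi$
\emph{Hermitian} if $\pi^+\simeq\pi$. Unitary representations are
Hermitian and semisimple.

Every parabolic subgroup of $G_m$ is conjugate to a block upper
triangular one, and a unitary irreducible representation of a block
diagonal subgroup is a tensor product of elements of $\Irr^u$. By
induction in stages, the theorem to be proved is therefore the
following.

\medskip
\noindent\textbf{(U0)}\quad
\emph{If $\pi$ and $\sigma$ belong to $\Irr^u$, then $\pi\times\sigma$
is irreducible.}
\medskip

\subsection{}

For this paragraph, see \cite{Ta90} in characteristic zero, and
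\cite[\S2 and Appendix A]{LM16} in general.

Let $\rho\in\Irr^u$ be cuspidal. There is a unique real $s>0$ such that
$\rho\times\rho\nu^s$ is reducible, and we put $\nu_\rho=\nu^s$. A
\emph{segment} is a set
\[
\Delta=[b,e]_\rho=\{\rho\nu_\rho^b,\rho\nu_\rho^{b+1},\dots,
\rho\nu_\rho^e\},
\qquad b,e\in\mathbb R,\quad e-b\in\mathbb Z_{\geq0}.
\]
We say that it \emph{begins} at $b$. The representation
$\rho\nu_\rho^e\times\dots\times\rho\nu_\rho^b$ has a unique
irreducible subrepresentation, written $\delta(\Delta)$ or
$\delta[b,e]_\rho$. The empty set $[b,b-1]_\rho$ is assigned the unit
$1$ of $\Rr$. Set
\[
\Delta^+=[-e,-b]_\rho,\qquad
\Delta\sh{x}=[b+x,e+x]_\rho\quad(x\in\mathbb R),
\]
so that $\delta(\Delta\sh{x})=\delta(\Delta)\nu_\rho^x$. If
$\Delta^+=\Delta$, we call $\Delta$ \emph{centred}. In that case
$\delta(\Delta)$ is square integrable, hence unitary. Two segments are
\emph{linked} if their union is a segment different from both.

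A \emph{multisegment} is a finite formal sum
$\mm=\Delta_1+\dots+\Delta_r$ of segments. We define $\mm^+$ and
$\mm\sh{x}$ termwise. Number the segments so that their beginnings do
not decrease, and put
$S(\mm)=\delta(\Delta_1)\times\dots\times\delta(\Delta_r)$. Up to
isomorphism, this does not depend on the numbering chosen. The
Langlands classification takes the following form.

\begin{itemize}
\item[(L1)] $S(\mm)$ has a unique irreducible subrepresentation
$L(\mm)$, and $L(\mm)$ occurs exactly once in $S(\mm)$. The map
$\mm\mapsto L(\mm)$ is a bijection from multisegments to $\Irr$, and
$L(\mm)^+=L(\mm^+)$. The cuspidal support of $L(\mm)$ is the union,
with multiplicities, of the segments of $\mm$.
\item[(L2)] $L(\mm+\nn)$ occurs exactly once in $L(\mm)\times L(\nn)$.
This product is irreducible if no segment of $\mm$ is linked to a
segment of $\nn$.
\item[(L3)] If $\Delta$ and $\Delta'$ are linked, then
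\[
L(\Delta+\Delta')+\delta(\Delta\cup\Delta')\times
\delta(\Delta\cap\Delta')\leq\delta(\Delta)\times\delta(\Delta').
\]
\end{itemize}

Suppose that every segment of $\mm$ begins no later than every segment
of $\nn$. Then $S(\mm)\times S(\nn)=S(\mm+\nn)$, so (L1) gives
\begin{equation}\label{Sandwich}
L(\mm+\nn)\into L(\mm)\times L(\nn)\into S(\mm+\nn).
\end{equation}

\subsection{}

For a representation $\pi$ of $G_n$, let $\rr(\pi)\in\Rr\otimes\Rr$ be
the sum of its normalized Jacquet modules for the block upper
triangular subgroups of types $(i,n-i)$, $0\leq i\leq n$. By the
geometric lemma \cite{BZ}, $\rr$ is a ring homomorphism, and one has
(see \cite[\S3]{Ta90} or \cite[\S\S1.2, 2.3]{LM16})
\begin{equation}\label{Jacquet}
\rr(\delta[b,e]_\rho)=\sum_{c\in\{b-1,b,\dots,e\}}
\delta[c+1,e]_\rho\otimes\delta[b,c]_\rho.
\end{equation}
If $\pi,\sigma,\tau\in\Irr$ and $\pi\into\sigma\times\tau$, Frobenius
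reciprocity gives $\sigma\otimes\tau\leq\rr(\pi)$.

\subsection{}

We need two general principles of unitarity; see \cite[\S3]{Ta93}.

\begin{itemize}
\item[(A)] A product of unitary representations is unitary. Conversely,
if $\pi,\sigma\in\Irr$ are Hermitian and $\pi\times\sigma\in\Irr^u$,
then $\pi,\sigma\in\Irr^u$.
\item[(B)] Let $\pi\in\Irr^u$ and $c>0$, and assume that
$\pi\nu^s\times\pi\nu^{-s}$ is irreducible for $0\leq s<c$. Then these
representations are unitary, and so is every irreducible subquotient of
$\pi\nu^c\times\pi\nu^{-c}$.
\end{itemize}

The converse in (A) holds because an indefinite form induces an
indefinite form, whereas the invariant Hermitian form on an irreducible
representation is unique up to a real scalar. Statement (B) is the
usual construction of complementary series by deformation, together
with Mili\v ci\'c's theorem on their ends \cite{Mi}.

\subsection{}\label{Intertwining}

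Let $\pi$ and $\sigma$ be non-zero representations. By restricting
functions to a maximal compact subgroup, we realize
$\pi\nu^s\times\sigma$ and $\sigma\times\pi\nu^s$ on spaces independent
of $s\in\mathbb C$. The standard intertwining operator
\[
J_{\pi,\sigma}(s):\pi\nu^s\times\sigma\to\sigma\times\pi\nu^s
\]
is given by a convergent integral when the real part of $s$ is large.
It is not identically zero, and it continues meromorphically to
$\mathbb C$, with poles of order bounded independently of the vector
\cite[\S IV.1]{Wa}. The integral formula shows that it is functorial in
$\sigma$ and that, for compatible Haar measures,
\begin{equation}\label{Factorization}
J_{\pi,\sigma\times\sigma'}(s)=
(\id_\sigma\times J_{\pi,\sigma'}(s))\circ
(J_{\pi,\sigma}(s)\times\id_{\sigma'}).
\end{equation}
The leading Laurent coefficient of $J_{\pi,\sigma}(s)$ at $s=0$ is a
non-zero homomorphism
\[
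R_{\pi,\sigma}:\pi\times\sigma\to\sigma\times\pi.
\]

\section{Square-irreducible representations}\label{SecSquare}

In this section we prove U0 under the extra assumption that
$\pi\times\pi$ is irreducible. The argument is that of \cite{KKKO} and
\cite[\S2]{LM18}, reduced to the part that we need.

\subsection{}

Given representations $\tau$ and $\pi$, let
$\ev_\tau:\tau\times\pi\to\tau\otimes\pi$ be the map $f\mapsto f(1)$.
It is functorial in $\tau$.

\begin{lemm}\label{Evaluation}
Let $\pi,\sigma\in\Irr$, and let $X$ be a non-zero subrepresentation of
$\sigma\times\pi$. Regard $\pi\times X$ as a subrepresentation of
$(\pi\times\sigma)\times\pi$. Then $\ev_{\pi\times\sigma}$ maps
$\pi\times X$ onto $(\pi\times\sigma)\otimes\pi$.
\end{lemm}

\begin{proof}
Say $\pi$ and $\sigma$ are representations of $G_n$ and $G_m$. In
$G=G_{2n+m}$, let $Q$ be the block upper triangular subgroup of type
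$(n,m+n)$, and let $H$ be the block diagonal subgroup
$G_{n+m}\times G_n$. Then $Q\cap H$ is a parabolic subgroup of $H$ with
Levi factor $G_n\times G_m\times G_n$. We omit the modulus characters,
which have no effect on surjectivity. The map under consideration is
the composite
\[
\Ind_Q^G(\pi\otimes X)\longrightarrow
\Ind_{Q\cap H}^H(\pi\otimes X)\longrightarrow
\Ind_{Q\cap H}^H(\pi\otimes\sigma\otimes\pi).
\]
The first arrow is restriction of functions to $H$. It is onto because
$(Q\cap H)\backslash H$ is compact, hence closed in $Q\backslash G$.
The second arrow is induced by $\ev_\sigma:X\to\sigma\otimes\pi$. This
map is non-zero, since $X$ is non-zero and stable under right
translations. Its image is stable under $G_m\times G_n$, so it is all
of $\sigma\otimes\pi$. As induction is exact, the second arrow is onto
as well.
\end{proof}

\begin{prop}\label{Socle}
Let $\pi,\sigma\in\Irr$, with $\pi\times\pi$ irreducible. Then every
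non-zero subrepresentation $X$ of $\sigma\times\pi$ contains the image
of $R_{\pi,\sigma}$.
\end{prop}

\begin{proof}
By Schur's lemma, $R_{\pi,\pi}$ is a non-zero scalar. By
\eqref{Factorization}, the leading coefficient of
$J_{\pi,\sigma\times\pi}(s)$ at $s=0$ is therefore a non-zero multiple
of $R_{\pi,\sigma}\times\id_\pi$. By functoriality,
$J_{\pi,\sigma\times\pi}(s)$ sends the space of $\pi\times X$ into that
of $X\times\pi$, and so do its Laurent coefficients. Hence
\[
(R_{\pi,\sigma}\times\id_\pi)(\pi\times X)\subseteq X\times\pi.
\]
Applying $\ev_{\sigma\times\pi}$ and Lemma \ref{Evaluation}, we get
$R_{\pi,\sigma}(\pi\times\sigma)\otimes\pi\subseteq X\otimes\pi$.
\end{proof}

\subsection{}

We now bring in unitarity.

\begin{defi}
Let $\Uu$ be the set of $\pi\in\Irr^u$ such that $\pi\times\pi$ is
irreducible.
\end{defi}

\begin{coro}\label{Product}
\begin{enumerate}
\item[(i)] If $\pi\in\Uu$ and $\sigma\in\Irr^u$, then
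$\pi\times\sigma\in\Irr^u$.
\item[(ii)] If $\pi,\sigma\in\Uu$, then $\pi\times\sigma\in\Uu$.
\end{enumerate}
\end{coro}

\begin{proof}
By (A), $\sigma\times\pi$ is unitary, hence a direct sum of irreducible
subrepresentations. Each of them contains the non-zero image of
$R_{\pi,\sigma}$, so there is only one. This proves (i). For (ii),
apply (i) to $\pi\times\sigma$, then to
$\sigma\times(\pi\times\sigma)$, then to
$\pi\times(\sigma\times\pi\times\sigma)$.
\end{proof}

\section{Speh representations}\label{SecSpeh}

Here we construct enough elements of $\Uu$. Throughout the section we
fix a cuspidal $\rho\in\Irr^u$ and an integer $a\geq1$, and we drop the
index $\rho$ from segments. For $j\in\mathbb R$ and an integer
$k\geq0$, put
\begin{gather*}
\Delta_j=[j,j+a-1],\qquad \delta_j=\delta(\Delta_j),\\
\vv(j,k)=\Delta_j+\Delta_{j+1}+\dots+\Delta_{j+k-1},\qquad
v(j,k)=L(\vv(j,k)).
\end{gather*}

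\subsection{}

For $x\in\mathbb R$ and $\pi\in\Rr$, let
$\rho\nu_\rho^x\otimes\partial_x\pi$ be the sum of those terms of
$\rr(\pi)$ whose left factor is $\rho\nu_\rho^x$. The map
$\partial_x:\Rr\to\Rr$ preserves $\leq$. It is a derivation, because
$\rr$ is multiplicative and a cuspidal representation does not occur in
a properly induced one. By \eqref{Jacquet},
\[
\partial_e\,\delta[b,e]=\delta[b,e-1],\qquad
\partial_x\,\delta[b,e]=0\quad(x\neq e).
\]
The next lemma is a small part of the description of the Jacquet
modules of ladder representations in \cite{KL}.

\begin{lemm}\label{Corner}
We have $\partial_x v(j,k)=0$ for all $x\neq j+a-1$.
\end{lemm}

\begin{proof}
Since $v(j,k)\leq\delta_j\times\dots\times\delta_{j+k-1}$, we need only
consider $x=i+a-1$ with $i\in\{j+1,\dots,j+k-1\}$. By (L2), $v(j,k)$
occurs in the product of $v(i-1,2)$ with the $\delta_h$ for
$h\in\{j,\dots,j+k-1\}\setminus\{i-1,i\}$. These $\delta_h$ are killed
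by $\partial_x$, so it remains to see that $v(i-1,2)$ is too. By (L3),
\[
v(i-1,2)\leq\delta[i-1,x-1]\times\delta[i,x]
-\delta[i-1,x]\times\delta[i,x-1],
\]
and $\partial_x$ sends both products on the right to
$\delta[i-1,x-1]\times\delta[i,x-1]$.
\end{proof}

\begin{lemm}\label{SameStart}
For all $j\in\mathbb R$ and $k,l\geq0$, the representation
$\Pi=v(j,k)\times v(j,l)$ is irreducible.
\end{lemm}

\begin{proof}
We argue by induction on $\min(k,l)$, the case where it is $0$ being
trivial. Let $L(\nn)$ be a subquotient of $\Pi$. Its cuspidal support
consists of representations $\rho\nu_\rho^x$ with $x\geq j$, and it
contains $\rho\nu_\rho^j$ exactly twice. Thus
\[
\nn=[j,e]+[j,e']+\nn',
\]
where all segments of $\nn'$ begin after $j$. By \eqref{Sandwich},
\[
L(\nn)\into\delta[j,e]\times L([j,e']+\nn')\into
\rho\nu_\rho^e\times\delta[j,e-1]\times L([j,e']+\nn').
\]
By Frobenius reciprocity $\partial_eL(\nn)\neq0$, so
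$\partial_e\Pi\neq0$, and Lemma \ref{Corner} forces $e=j+a-1$. By
symmetry, $e'=j+a-1$. Now $\delta_j\times\delta_j$ is irreducible by
(L2), and $L(\nn)\into(\delta_j\times\delta_j)\times L(\nn')$ by
\eqref{Sandwich}. Hence
$(\delta_j\times\delta_j)\otimes L(\nn')\leq\rr(\Pi)$.

On the other hand, $\Pi\leq\delta_j\times\delta_j\times\Pi'$ by (L2),
where
\[
\Pi'=v(j+1,k-1)\times v(j+1,l-1)
\]
is irreducible by the inductive hypothesis. Therefore
\[
(\delta_j\times\delta_j)\otimes L(\nn')\leq
\rr(\delta_j)\,\rr(\delta_j)\,\rr(\Pi').
\]
In every term of $\rr(\delta_j)$ other than $\delta_j\otimes1$, the
right factor has $\rho\nu_\rho^j$ in its cuspidal support, whereas
$L(\nn')$ does not. So both copies of $\rr(\delta_j)$ must contribute
$\delta_j\otimes1$. Comparing the sizes of the left factors, we see
that $\rr(\Pi')$ must contribute $1\otimes\Pi'$. Thus $L(\nn')=\Pi'$.
By (L2), this means that $\nn'=\vv(j+1,k-1)+\vv(j+1,l-1)$, and so
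$\nn=\vv(j,k)+\vv(j,l)$. Since this $L(\nn)$ occurs only once in $\Pi$,
the lemma follows.
\end{proof}

\subsection{}

Let $\Delta$ be the centred segment $[\frac{1-a}2,\frac{a-1}2]$. For
$k\geq0$, put
\[
\uu_k=\Delta\sh{\tfrac{1-k}2}+\Delta\sh{\tfrac{3-k}2}+\dots+
\Delta\sh{\tfrac{k-1}2}=\vv\bigl(1-\tfrac{a+k}2,k\bigr),
\qquad u_k=L(\uu_k).
\]
Thus $u_0=1$, and the $u_k$ with $k\geq1$ are the \emph{Speh
representations} attached to $\Delta$. They are Hermitian, because
$\uu_k^+=\uu_k$.

\begin{prop}\label{TwoProducts}
For $k\geq1$, the representations $u_k\times u_k$ and
$u_{k+1}\times u_{k-1}$ are irreducible.
\end{prop}

\begin{proof}
The first is covered by Lemma \ref{SameStart}. Call the second $\Pi$.
For $j=1-\frac{a+k+1}2$, we have $u_{k+1}=v(j,k+1)$ and
$u_{k-1}=v(j+1,k-1)$. Put $\nn=\vv(j+1,k)+\vv(j+1,k-1)$, so that
$\Delta_j+\nn=\uu_{k+1}+\uu_{k-1}$. By \eqref{Sandwich} and Lemma
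\ref{SameStart},
\[
\Pi\into\delta_j\times v(j+1,k)\times v(j+1,k-1)
=\delta_j\times L(\nn)\into S(\uu_{k+1}+\uu_{k-1}).
\]
By (L1), $\tau=L(\uu_{k+1}+\uu_{k-1})$ is the only irreducible
subrepresentation of $\Pi$, and it occurs once in $\Pi$. Both $\Pi$ and
$\tau$ are Hermitian, so the inclusion $\tau\into\Pi$ dualizes to a
surjection $\Pi\to\tau$. If the kernel were non-zero, it would contain
$\tau$, which would then occur twice. Hence $\Pi\simeq\tau$.
\end{proof}

\subsection{}

For $k\geq0$ and $0\leq\alpha\leq\frac12$, put
$\cc_k(\alpha)=\uu_k\sh{\alpha}+\uu_k\sh{-\alpha}$. Then
$\cc_0(\alpha)=0$ and, for $k\geq1$,
\begin{equation}\label{Ends}
\cc_k(0)=\uu_k+\uu_k,\qquad\cc_k(\tfrac12)=\uu_{k+1}+\uu_{k-1}.
\end{equation}

\begin{prop}\label{Supply}
For $k\geq0$ and $0\leq\alpha\leq\frac12$, the representations $u_k$
and $L(\cc_k(\alpha))$ belong to $\Uu$.
\end{prop}

\begin{proof}
The case $k=0$ is trivial. For $k\geq1$, write
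$I_k(\alpha)=u_k\nu_\rho^\alpha\times u_k\nu_\rho^{-\alpha}$. When
$0<\alpha<\frac12$, the number $2\alpha$ is not an integer, so no
segment of $\uu_k\sh{\alpha}$ is linked to a segment of
$\uu_k\sh{-\alpha}$. For such $\alpha$, (L2) and Proposition
\ref{TwoProducts} show that $I_k(\alpha)$ and
\[
I_k(\alpha)\times I_k(\alpha)=(u_k\times u_k)\nu_\rho^\alpha\times
(u_k\times u_k)\nu_\rho^{-\alpha}\qquad(\text{in }\Rr)
\]
are irreducible. The representation $I_k(0)$ is irreducible as well.

We know that $u_1=\delta(\Delta)$ is unitary. Suppose that $u_k$ is
unitary. By (B), $I_k(\alpha)$ is unitary for $0\leq\alpha<\frac12$,
and so are the irreducible subquotients of $I_k(\frac12)$. One of these
is $L(\cc_k(\frac12))$, which equals $u_{k+1}\times u_{k-1}$ by
\eqref{Ends}, (L2) and Proposition \ref{TwoProducts}. By (A), $u_{k+1}$
is unitary.

By induction, $u_k\in\Uu$ for all $k$, and
$L(\cc_k(\alpha))=I_k(\alpha)\in\Uu$ for $0<\alpha<\frac12$. The values
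$\alpha=0$ and $\alpha=\frac12$ follow from \eqref{Ends}, (L2) and
Corollary \ref{Product}(ii).
\end{proof}

\section{Proof of U0}\label{SecProof}

\subsection{}

Let $\Mm$ be the set of multisegments $\mm$ such that $L(\mm)\in\Uu$.
It contains $0$, and it is stable under addition by Corollary
\ref{Product}(ii) and (L2).

\begin{lemm}\label{Completion}
For every multisegment $\mm$ with $\mm^+=\mm$, there is an $\nn\in\Mm$
such that $\mm+\nn\in\Mm$.
\end{lemm}

\begin{proof}
The multisegment $\mm$ is a sum of centred segments $\Delta$ and of
pairs $\Delta\sh{x}+\Delta\sh{-x}$ with $\Delta$ centred and $x>0$. As
$\Mm$ is stable under addition, we may treat these pieces separately.
We use the notation of Section \ref{SecSpeh} for the segment $\Delta$.

If $\mm=\Delta=\uu_1$, take $\nn=0$. If
$\mm=\Delta\sh{x}+\Delta\sh{-x}$, write $x=\frac{k-1}2+\alpha$ with
$k\geq1$ an integer and $0\leq\alpha<\frac12$. Splitting off the last
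segment of $\uu_k\sh{\alpha}$ gives
$\uu_k\sh{\alpha}=\Delta\sh{x}+\uu_{k-1}\sh{\alpha-\frac12}$. Adding to
this equality its image under $+$, we obtain
\[
\cc_k(\alpha)=\mm+\cc_{k-1}(\tfrac12-\alpha).
\]
By Proposition \ref{Supply}, we may take
$\nn=\cc_{k-1}(\frac12-\alpha)$.
\end{proof}

\subsection{}

We can now prove the main result.

\begin{theo}
We have $\Uu=\Irr^u$, and {\rm U0} holds. Thus, for every $m\geq1$,
parabolic induction from a Levi subgroup of $\GL_m(D)$ takes unitary
irreducible representations to irreducible representations.
\end{theo}

\begin{proof}
Let $\pi=L(\mm)\in\Irr^u$. Since $\pi$ is Hermitian, $\mm^+=\mm$.
Choose $\nn$ as in Lemma \ref{Completion}, and put
$\tau=L(\nn)\in\Uu$. By Corollary \ref{Product}(i), $\pi\times\tau$ is
irreducible. By (L2) it equals $L(\mm+\nn)$, which belongs to $\Uu$.
Hence
\[
(\pi\times\tau)\times(\pi\times\tau)
\]
is irreducible, and so is its partial product $\pi\times\pi$. This
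shows that $\Uu=\Irr^u$. Corollary \ref{Product}(i) is now exactly the
statement U0.
\end{proof}

\begin{rema}
The proof never determines which Hermitian multisegments $\mm$ give a
unitary $L(\mm)$. That classification can be deduced afterwards, as in
\cite{Ta90}, from U0 and Proposition \ref{Supply} together with the
results proved there.
\end{rema}

\end{document}
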